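\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
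\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Odd Torsion in Yang-Mills Theory over Nonorientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atiyah and Bott showed that the gauge equivariant cohomology of the space of flat $U(n)$-connections on a closed orientable surface is torsion-free. We show that over nonorientable surfaces this fails at every odd prime, and we find the first rank in which odd torsion occurs. Let $\Si$ be a closed nonorientable surface with $\chi(\Si)<0$. We prove that $H^*_{U(n)}(\Hom(\pi_1(\Si),U(n));\bZ)$ has odd torsion if and only if $n\geq 6$, and that it contains an element of order $j^{-\chi(\Si)}$ for every odd $j\leq n/2$. These elements come from a divisible divisor class on the moduli stack of rank $j$ bundles over the orientable double cover. We also obtain torsion at every odd prime for the other families of classical groups, and we show that the Yang-Mills stratification for $U(2)$ and $U(3)$ is equivariantly antiperfect over every field of characteristic other than $2$.
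\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Morse stratification with oriented normal bundles gives one set of Morse inequalities for each coefficient field $K$. If the Betti numbers obtained from it do not depend on $K$, then the integral cohomology is torsion-free.

Atiyah and Bott \cite{AB} applied this principle to the Yang-Mills functional on the space $\cA$ of connections on a $U(n)$-bundle over a Riemann surface. The stratification is equivariantly perfect over every field, and the classifying space of the gauge group $\cG$ has torsion-free cohomology. It follows that the open stratum $\cA_{ss}$ has torsion-free equivariant cohomology. In particular,
\begin{equation}\label{eqn:main}
H^*_{U(n)}\bigl(\Hom(\pi_1(\Si),U(n));\bZ\bigr)
\end{equation}
is torsion-free for every $n$ when $\Si$ is closed and orientable.

Ho and Liu \cite{HL1} constructed the Yang-Mills stratification over a closed nonorientable surface. Here $2$-torsion is already present in the cohomology of $B\cG$. However, there is no odd torsion in $H^*(B\cG;\bZ)$, and Ho, Liu and Ramras \cite{HLR} proved that the normal bundles of the strata are orientable (assuming $n\leq 3$ for the Klein bottle). In \cite{HL2}, Ho and Liu called the stratification \emph{equivariantly $K$-antiperfect} if
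\begin{equation}\label{eqn:anti}
P_t^\cG(\cA_{ss};K)=P_t^\cG(\cA;K)+\sum_\mu t^{\lambda_\mu-1}P_t^\cG(\cA_\mu;K),
\end{equation}
where $\cA_\mu$ runs over the unstable strata and $\lambda_\mu$ is the codimension. For $K=\bQ$, this holds when $n=2$ \cite{B1,HL2} and $n=3$, and fails when $n\geq4$ \cite{B2}. Baird studied the module and ring structures in characteristic zero in \cite{B3}, and remarked in \cite{B1} that his Betti numbers for $SU(2)$ are also valid in odd characteristic. These results leave open whether the theorem of Atiyah and Bott survives once $2$ is inverted.

In this paper we answer this question for all surfaces with $\chi(\Si)<0$. The group \eqref{eqn:main} has no odd torsion when $n\leq5$, but it has $p$-torsion for every odd prime $p\leq n/2$, of order growing exponentially with the genus. For example, if $\Si$ is the connected sum of three projective planes, then
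$$
H^{22}_{U(6)}\bigl(\Hom(\pi_1(\Si),U(6));\bZ\bigr)
$$
has a direct summand $\bZ/3$. Thus no replacement for \eqref{eqn:anti} in rank $n\geq 6$ can give the same Poincar\'e series over all fields of characteristic other than $2$.

The torsion has an enumerative origin. When a general bundle of rank $j$ on a curve of genus $g$ has finitely many maximal line subbundles, their number is $j^g$ \cite{Ox,OT}. We use the neighboring case, in which the expected dimension is $-1$ and the bundles having such a subbundle form a divisor. The class of this divisor is $j^{g-1}$ times a primitive class. We carry this relation from the double cover of $\Si$ to flat $U(2j)$-connections on $\Si$, by replacing the unstable locus with a family of simplicial complexes of destabilizing subbundles.

Several ingredients have precedents. Complexes of destabilizing subobjects are used for period domains by Orlik \cite{Or}. Identifying subsheaves that agree generically is familiar from geometric Langlands theory \cite{Ba}. The involution given by tensoring with a flat line bundle was used by Baird \cite{B1,B2}. Section \ref{sec:ranktwo} is an integral variant of the usual calculation of the Mumford relations (see \cite{Z}). Odd torsion is also known to occur in the \emph{non-equivariant} cohomology of spaces of commuting unitary matrices \cite{GH}. For commuting pairs that is a different phenomenon, since by \cite{AB} it disappears equivariantly.

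\section{Preliminaries, Definitions, and Statements of Results}

Throughout, $\Si$ is the connected sum of $g+1$ copies of $\RP^2$, so that
$$
\pi_1(\Si)=\langle x_0,\ldots,x_g\mid x_0^2\cdots x_g^2\rangle,\qquad \chi(\Si)=1-g.
$$
We fix a conformal structure on $\Si$. The orientable double cover is then a Riemann surface $C$ of genus $g$, with a free antiholomorphic involution $\tau$. Put $X(G)=\Hom(\pi_1(\Si),G)$ and $X_n=X(U(n))$. We have $X_n=X_n^+\sqcup X_n^-$, according to whether the underlying bundle is trivial or not. Unless otherwise indicated, \emph{cohomology has coefficients in $\kk=\bZ[\frac12]$.}

\subsection{Self-dual bundles}
For a holomorphic bundle $F$ on $C$, let $F^\dagger=\tau^*\overline{F^\vee}$. This is a holomorphic bundle of degree $-\deg F$.

\begin{df}[self-dual bundle]
A self-dual bundle is a holomorphic bundle $\cE$ on $C$ with an isomorphism $q:\cE\to\cE^\dagger$ such that $q^\dagger=q$. For a subsheaf $F\subset\cE$, let $F^\perp$ be the kernel of $\cE\cong\cE^\dagger\to F^\dagger$. We call $F$ isotropic if $F\subset F^\perp$.
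\end{df}

Let $\cM_{a,k}$ be the stack of holomorphic bundles of rank $a$ and degree $k$ on $C$. Let $\cB_n$ be the stack of self-dual bundles of rank $n$; it is the stack of real points of $\cM_{n,0}$ for the real structure $\dagger$, and $\cB_0$ is a point.

A unitary connection on $\Si$ pulls back to a self-dual bundle, with $q$ given by the metric. For $n\geq1$ this identifies $\cB_n$ with $\cB_n^+\sqcup\cB_n^-$, where $\cB_n^\pm$ is the quotient of the space $\cA$ of connections on the trivial or nontrivial bundle by the group of complex gauge transformations preserving $q$ (see \cite{HL1} and \cite[Section 3]{HLR}). That group retracts onto $\cG$ by polar decomposition. The semistable locus $\cB_n^{ss}$ corresponds to $\cA_{ss}$, which retracts onto the flat connections under the Yang-Mills flow \cite{R,HL1}. Hence
\begin{equation}\label{eqn:dictionary}
H^*(\cB_n^\pm)=H^*(B\cG),\qquad H^*(\cB_n^{ss})=H^*_{U(n)}(X_n).
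\end{equation}

Let $\ell$ be the flat line bundle on $\Si$ with holonomy $-1$ along $x_0$ and $1$ along $x_1,\ldots,x_g$. It belongs to $X_1^-$ and has order two. We write $\ep$ for tensoring by $\ell$, and also for the involutions this induces on cohomology. Since $2$ is invertible, passing to an eigenspace of $\ep$ is exact.

\begin{lm}\label{lm:BG}
The ring $H^*(\cB_n^\pm)$ is free over $\kk$. It is generated by the slant products of the Chern classes of the universal bundle with $H_0(C)$ and $H_1(C)$. The map $H^*(\cB_n)\to H^*(\cB_n^{ss})$ is injective. If $n$ is even, $\ep$ acts trivially on $H^*(\cB_n)$.
\end{lm}
\begin{proof}
We have $\cB_n\simeq\Map(\Si,BU(n))$. Restrict maps to the wedge of the loops $x_1,\ldots,x_g$. The fiber is $\Map_*(\RP^2,BU(n))$, the homotopy fiber of the squaring map of $U(n)$. It has one component in each of $\cB_n^\pm$. Each component is nilpotent and has finite $2$-groups as homotopy groups, so it is $\kk$-acyclic \cite{HMR}. Thus $H^*(\cB_n^\pm)=H^*_{U(n)}(U(n)^g)$. This ring is free graded commutative on the Chern classes and their slant products with $x_1,\ldots,x_g$. As $H_1(C)\to H_1(\Si)$ is onto over $\kk$, the first two assertions follow.

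Injectivity holds over $\bQ$ by a result of Baird (\cite{B1}; see \cite[Remark 1]{B2}), and therefore over $\kk$. For $n$ even, $\ep$ preserves each component, and it fixes the generators because $2c_1(\ell)=0$.
\end{proof}

\subsection{Bivariant groups}
Each stack below is an increasing union of open quotient stacks $[Y/G]$. Here $G$ is a linear Lie group, and $Y$ is a locally compact Hausdorff space with a finite closed filtration whose pieces are homeomorphic to semialgebraic sets. We use sheaves on such stacks as in \cite{BL}. Dimensions are real unless stated otherwise.

For a representable map $f:Z\to S$, we call $\dim S-\dim Z$ the \emph{codimension} of $Z$ over $S$, and we use the bivariant groups of \cite{FM}:
$$
h^i(Z/S)=\Hom_{D(S)}(Rf_!\kk,\kk[i]).
$$
They have proper pushforwards, restrictions to open subsets, pullbacks along maps $S'\to S$, and products $h^*(Z/S)\otimes h^*(S/S_0)\to h^*(Z/S_0)$, with the usual compatibilities. We need the following properties.
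\begin{enumerate}
\item[H1.] A closed substack $Z'\subset Z$ gives a long exact sequence
$$\cdots\to h^i(Z'/S)\to h^i(Z/S)\to h^i((Z-Z')/S)\to h^{i+1}(Z'/S)\to\cdots.$$
\item[H2.] If $Z$ is closed in $S$, then $h^*(Z/S)=H^*(S,S-Z)$.
\item[H3.] If $Z$ and $S$ are smooth and $f$ is oriented of codimension $c$, there is a class $[Z]\in h^c(Z/S)$, and multiplication by $[Z]$ is an isomorphism $h^{i-c}(Z_1/Z)\to h^i(Z_1/S)$ for any $Z_1\to Z$.
\item[H4.] If $S$ is smooth and $Z$ has codimension at least $c$, then $h^i(Z/S)=0$ for $i<c$.
\end{enumerate}
For smooth $S$, these groups are the Borel-Moore homology of $Z$, twisted by the orientation sheaf of $S$ and indexed by codimension. We omit $S$ when it is clear.

\subsection{Complexes of subbundles}
Consider a family of holomorphic bundles on $C$ over a semialgebraic base $S$. Let $W_a$ be the set of rank $a$ subbundles of \emph{positive degree} in the members of the family. We topologize $W_a$ by convergence in $S$ together with convergence in measure of the corresponding sections of the Grassmann bundle over $C$. This topology is Hausdorff and is compatible with base change. Passing to subsequences that converge almost everywhere shows that inclusion and isotropy are closed conditions.

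Let $\mathrm{Quot}_k$ be the relative space of subsheaves of rank $a$ and degree $k>0$, which is proper over $S$. The fibers of a convergent sequence of subsheaves converge outside a finite subset of $C$. So saturation is a continuous map $\mathrm{Quot}_k\to W_a$. Its image is the locus of degree at least $k$, and it is bijective over the locus of degree $k$. Consequently $W_a$ is proper over $S$, the degree is upper semicontinuous, and each locus of constant degree carries its usual topology.

The \emph{complex of positive subbundles} of the family is the closed subspace of the fiberwise join of the $W_a$ consisting of the points
$$
t_1F_1+\cdots+t_rF_r,\qquad F_1\subsetneq\cdots\subsetneq F_r,\quad t_i>0,\quad \textstyle\sum t_i=1.
$$
We call the $F_i$ the \emph{vertices} of the point. The complex is proper over $S$. Since its formation commutes with base change, it is defined over stacks.

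\begin{df}[the complexes $\cT_n$ and $\cC_{a,k}$]
Let $\cT_n\to\cB_n$ be the complex of positive isotropic subbundles of the universal bundle. For $k>0$, let $\hat\cC_{a,k}\to\cM_{a,k}$ be the complex of all positive subbundles. It is a fiberwise cone, whose apex is the whole bundle and whose base is the complex $\cL_{a,k}$ of proper positive subbundles. Put
$$
\cC_{a,k}=\hat\cC_{a,k}-\cL_{a,k},\qquad \St^*_{a,k}=h^*(\cC_{a,k}/\cM_{a,k}).
$$
\end{df}

The apex and the projection induce inverse isomorphisms between $H^*(\cM_{a,k})$ and $h^*(\hat\cC_{a,k})$. So H1 gives
\begin{equation}\label{eqn:St}
\cdots\to h^i(\cL_{a,k})\to H^i(\cM_{a,k})\to\St^i_{a,k}\to h^{i+1}(\cL_{a,k})\to\cdots.
\end{equation}
We stratify $\cL_{a,k}$ by the ranks $a_1<\cdots<a_r$ and the degrees $k_1,\ldots,k_r$ of the vertices. A stratum is the product of an open $(r-1)$-simplex and a smooth stack of flags. By Riemann-Roch, its codimension over $\cM_{a,k}$ is $2c-(r-1)$, where
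\begin{equation}\label{eqn:c}
c=\sum_{i=1}^r k_i(a_{i+1}-a_{i-1})-a_rk+(g-1)\sum_{i=1}^r a_i(a_{i+1}-a_i)
\end{equation}
with $a_0=0$ and $a_{r+1}=a$. In particular, $\St^*_{a,k}$ is bounded below and finitely generated in each degree.

\subsection{Torsion over a closed nonorientable surface}
In Section \ref{sec:torsion} we prove the following.

\begin{thm}[classes of odd order]\label{thm:torsion}
Let $g\geq2$, and let $j\geq3$ be odd.
\begin{enumerate}
\item[(i)] The group $H^d_{U(2j)}(X_{2j}^-;\bZ)$ has a direct summand $\bZ/j^{g-1}$, where
$$d=j^2(g-1)+2jg+1.$$
\item[(ii)] If $n>2j$, both $H^*_{U(n)}(X_n^+;\bZ)$ and $H^*_{U(n)}(X_n^-;\bZ)$ contain an element of order $j^{g-1}$.
\item[(iii)] If $n\geq 2j$ and $G$ is $SU(n+2)$, $Sp(n)$, $SO(2n)$ or $SO(2n+1)$, then $H^*_G(X(G);\bZ)$ contains an element of order $j^{g-1}$.
\end{enumerate}
\end{thm}

In Section \ref{sec:free} we show that the rank $6$ cannot be lowered.

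\begin{thm}[rank at most five]\label{thm:free}
If $n\leq5$, then $H^*_{U(n)}(X_n;\bZ)$ has no odd torsion, for every $g\geq0$.
\end{thm}

The two theorems and the universal coefficient theorem give:

\begin{cor}
Suppose $\chi(\Si)<0$. Then $H^*_{U(n)}(X_n;\bZ)$ has odd torsion if and only if $n\geq6$. For every odd prime $p\leq n/2$,
$$P_t^{U(n)}(X_n;\bZ/p)\neq P_t^{U(n)}(X_n;\bQ).$$
\end{cor}

\begin{cor}
For $U(2)$ and $U(3)$, the Yang-Mills stratification over any closed nonorientable surface is equivariantly $K$-antiperfect for every field $K$ of characteristic other than $2$.
\end{cor}
\begin{proof}
In these ranks the homotopy quotient of each unstable stratum is a product of circles and copies of $BU(1)$ \cite{HL2}. By Lemma \ref{lm:BG} and Theorem \ref{thm:free}, no term of \eqref{eqn:anti} depends on $K$. The identity holds for $K=\bQ$ by \cite{B1,HL2,B2}.
\end{proof}

\begin{rem}
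We do not determine all the torsion. In particular, we leave open whether odd primes $p>n/2$ can occur, and whether the Klein bottle gives odd torsion in some rank $n\geq6$.
\end{rem}

\section{The Complex of Isotropic Subbundles}

\subsection{Acyclicity}

\begin{pro}\label{pro:acyclic}
There is an isomorphism $h^*(\cT_n/\cB_n)\cong H^*(\cB_n,\cB_n^{ss})$ commuting with $\ep$.
\end{pro}
\begin{proof}
The fiber $T$ of $\cT_n$ over $\cE$ is empty if $\cE$ is semistable. By proper base change and H2, it suffices to show that $T$ is acyclic otherwise.

Let $H\neq0$ be the part of the Harder-Narasimhan filtration of $\cE$ with positive slopes. It is isotropic because $\Hom(H,H^\dagger)=0$, and it has maximal degree among all subsheaves of $\cE$. So for any positive subbundle $F$,
\begin{equation}\label{eqn:cap}
\deg(F\cap H)=\deg F+\deg H-\deg(F+H)>0.
\end{equation}
For $u=\sum t_iF_i\in T$, put $\nu(u)=\sum_i\rank(F_i/(F_i\cap H))$. The rank of $F/(F\cap H)$ is lower semicontinuous in $F$, so $\nu$ is lower semicontinuous. The set $\{\nu=0\}$ is a cone with apex $H$. It remains to show that $T_v=\{\nu=v\}$ has no compactly supported cohomology for $v>0$.

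For $u\in T_v$, define $u'\in T$ by deleting the vertices contained in $H$ and rescaling the weights. Suppose $u_m\to u$ in $T_v$. By semicontinuity and the constancy of $\nu$, for large $m$ the vertices of $u_m$ not contained in $H$ have the same ranks as those of $u$. Hence $u\mapsto u'$ is continuous on $T_v$.

Let $F$ be the smallest vertex of $u'$, and let $Z$ be the complex of positive subbundles of $F\cap H$. The fiber over $u'$ is
$$\{(1-s)z+su'\mid z\in Z,\ 0<s\leq1\},$$
which is the cone on $Z$ with its base removed. By \eqref{eqn:cap}, $Z$ is itself a compact cone, with apex $F\cap H$. So the fiber has no compactly supported cohomology, and the same follows for $T_v$.
\end{proof}

\subsection{Stacks of isotropic subbundles}
For $1\leq a\leq n/2$ and $k>0$, let $\cP_{a,k}$ be the stack of pairs $(\cE,F)$, where $\cE\in\cB_n$ and $F\subset\cE$ is an isotropic subbundle of rank $a$ and degree $k$. The bundle $\cE_0=F^\perp/F$ is self-dual, so we have a map
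\begin{equation}\label{eqn:gr}
\cP_{a,k}\to\cM_{a,k}\times\cB_{n-2a},\qquad(\cE,F)\mapsto(F,\cE_0).
\end{equation}
To recover $\cE$, one first chooses the extension $F^\perp$ of $\cE_0$ by $F$. The remaining choices form a torsor under the vector bundle stack defined by $R\Gamma(C,\Hom(F^\dagger,F))^\tau[1]$, where the superscript denotes the real part. Thus $\cP_{a,k}$ is smooth, and pullback along \eqref{eqn:gr} is fully faithful on derived categories of sheaves.

The relative tangent complex of $\cP_{a,k}\to\cB_n$ is an extension of the two complexes
$$
R\Gamma(C,F^\vee\otimes\cE_0),\qquad I(F)=R\Gamma(C,F^\vee\otimes F^\dagger)^\tau.
$$
The first is complex linear and the second is real. By Riemann-Roch, the codimension of $\cP_{a,k}$ over $\cB_n$ is
\begin{equation}\label{eqn:lambda}
\lambda_{a,k}=2k(n-a)+a(2n-3a)(g-1).
\end{equation}

\begin{lm}\label{lm:orient}
The real virtual bundle $I$ on $\cM_{a,k}$ is orientable for all $a\geq1$ and $k\in\bZ$. There is a sign $s$, independent of $a$ and $k$, such that $\ep$ multiplies its orientations by $s^a$.
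\end{lm}
\begin{proof}
Tensoring $F$ by the pullback of $\ell$ does not change $F^\vee\otimes F^\dagger$. So $\ep$ lifts to $I$. Replacing a line bundle $L$ by $L(o)$, for a point $o\in C$, changes $I(L)$ by a complex line. Likewise $I(F\oplus F')$ differs from $I(F)\oplus I(F')$ by a complex virtual bundle. In both cases $\ep$ acts complex linearly on the difference.

For $a=1$ and $k>0$, $-I$ is the normal bundle of the Yang-Mills stratum $(k,-k)$ for $U(2)$. It is equivariantly orientable by \cite[Theorem 1]{HLR}. The first observation extends this to all $k$, and shows that the sign $s$ does not depend on $k$. The stack $\cM_{a,k}$ is connected, and its fundamental group $H^1(C;\bZ)$ is generated by loops $L_t\oplus F'$ with $F'$ fixed. The second observation now proves the lemma.
\end{proof}

We fix orientations, and so obtain classes $[\cP_{a,k}]$.

\begin{lm}\label{lm:closure}
Let $\cP$ be a component of $\cP_{a,k}$, and let $\bar\cP$ be its closure in the relative Quot space over $\cB_n$. Then $[\cP]$ extends to a class $[\bar\cP]\in h^{\lambda_{a,k}}(\bar\cP/\cB_n)$.
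\end{lm}
\begin{proof}
By H1 and H4, it suffices to show that $\dim(\bar\cP-\cP)\leq\dim\cP-2$. A point of $\bar\cP-\cP$ is a subsheaf $F$ of some colength $m>0$ in an isotropic subbundle $F'$. For fixed $F'$, such subsheaves form a variety of complex dimension $am$. By \eqref{eqn:lambda}, the locus of all such points has dimension at most $\dim\cP-2m(n-2a)$. This settles the case $n>2a$.

Suppose $n=2a$. The wedge product and $q$ give an isomorphism
$$
\iota:\textstyle\bigwedge^a\cE\longrightarrow\tau^*\overline{\bigwedge^a\cE}\otimes\det\cE.
$$
An isotropic subbundle $F$ of rank $a$ equals $F^\perp$, so we have an equality of rank one subsheaves
\begin{equation}\label{eqn:plucker}
\iota(\det F)=\tau^*\overline{\det F}\otimes\det\cE.
\end{equation}
Both sides vary continuously on the Quot space, so \eqref{eqn:plucker} holds on $\bar\cP$. At a boundary point write $\det F=(\det F')(-D)$, with $D$ effective of degree $m$. Applying \eqref{eqn:plucker} to both $F$ and $F'$ gives $D=\tau D$.

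Since $\tau$ is free, $m$ is even, and $D$ varies in $\mathrm{Sym}^{m/2}\Si$, which has dimension $m$. The subsheaves of $F'$ with given $D$ form a variety of complex dimension $(a-1)m$. So this part of the boundary has dimension at most
$$(\dim\cP-2am)+m+2(a-1)m=\dim\cP-m\leq\dim\cP-2.\qedhere$$
\end{proof}

\subsection{Splitting by degree}
Let $\cU_a\subset\cT_n$ be the locus where the largest vertex has rank $a$. The unions $\cU_1\cup\cdots\cup\cU_a$ are closed in $\cT_n$. Let $\cU_{a,k}$ and $\cU_{a,\geq k}$ be the parts of $\cU_a$ where this vertex has degree $k$ and at least $k$. Then $\cU_{a,\geq k}$ is closed in $\cU_a$, and $\cU_{a,k}$ is the pullback of $\cC_{a,k}$ to $\cP_{a,k}$. By H3, \eqref{eqn:gr} and Lemma \ref{lm:BG},
\begin{equation}\label{eqn:piece}
h^{*+\lambda_{a,k}}(\cU_{a,k}/\cB_n)\cong\St^*_{a,k}\otimes H^*(\cB_{n-2a}).
\end{equation}

\begin{pro}\label{pro:split}
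The restriction $h^*(\cU_{a,\geq k})\to h^*(\cU_{a,k})$ has a section, and these sections give an isomorphism $\bigoplus_{k>0}h^*(\cU_{a,k})\cong h^*(\cU_a)$.
\end{pro}
\begin{proof}
We treat each component $\cP$ of $\cP_{a,k}$ separately. A subsheaf of a bundle on $C$ is locally free, so $\bar\cP$ maps to $\cM_{a,k}$. Saturating all vertices in $\cE$ defines a proper map
\begin{equation}\label{eqn:sat}
\bar\cP\times_{\cM_{a,k}}\hat\cC_{a,k}\longrightarrow\cT_n.
\end{equation}
The preimage of $\cU_a$ is $\bar\cP\times_{\cM_{a,k}}\cC_{a,k}$. It maps properly to $\cU_{a,\geq k}$, and this map is a homeomorphism over the part of $\cU_{a,k}$ lying above $\cP$.

On $\cP\times C$ the K-theory class of $\cE_0$ is $[\cE]-[F]-[F^\dagger]$, and this expression makes sense on $\bar\cP\times C$. By Lemma \ref{lm:BG}, every class $v$ on the relevant component of $\cB_{n-2a}$ therefore extends to a class $\bar v\in H^*(\bar\cP)$. We choose $\bar v$ linearly in $v$.

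Given $u\in\St^*_{a,k}$, pull $u$ back to $\bar\cP$, multiply by $\bar v\cdot[\bar\cP]$, and push forward to $\cU_{a,\geq k}$. The result restricts to $u\otimes v$ in \eqref{eqn:piece}. This gives the section, so
$$h^*(\cU_{a,\geq k})=h^*(\cU_{a,k})\oplus h^*(\cU_{a,\geq k+1}).$$
By \eqref{eqn:c} and \eqref{eqn:lambda}, the codimension of $\cU_{a,\geq k}$ is at least $2k(n-2a+1)$ minus a constant. By H4, $h^i(\cU_{a,\geq k})=0$ for $k$ large compared with $i$.
\end{proof}

\subsection{Localization and parity}
We need a form of the localization theorem that keeps track of odd torsion.

\begin{lm}\label{lm:local}
Let $(G,L)$ be one of the pairs
\begin{gather*}
(U(n+1),\,U(n)\times U(1)),\qquad(SU(n+2),\,U(n)\times U(1)),\\
(Sp(n),U(n)),\qquad(SO(2n),U(n)),\qquad(SO(2n+1),U(n)).
\end{gather*}
\begin{enumerate}
\item[(i)] $H^*_L(X(G))$ is a direct sum of shifted copies of $H^*_G(X(G))$.
\item[(ii)] There is a class $e\in H^*(BL)$ which acts injectively on $H^*_L(X(L))$, and for which restriction induces $H^*_L(X(G))[e^{-1}]\cong H^*_L(X(L))[e^{-1}]$.
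\item[(iii)] If $H^*_L(X(L))$ has an element of finite order $N$, so does $H^*_G(X(G))$.
\end{enumerate}
The same holds for any union of components of $X(G)$ and its intersection with $X(L)$.
\end{lm}
\begin{proof}
In each case $L$ is the centralizer of a circle $Z\subset G$. This circle is $\diag(1,\ldots,1,t)$ in the first case, $\diag(t,1,\ldots,1,t^{-1})$ in the second, and the center of $U(n)$ in the others. Over $\kk$, the module $H^*(G/L)$ is free and is a quotient of $H^*(BL)$. So (i) follows from the Leray-Hirsch theorem.

Let $V$ be the sum of the nonzero weight spaces of $Z$ on the endomorphisms of the standard complex representation of $G$. The weights are $\pm1$ or $\pm2$. Let $e$ be the Euler class of $V$. The $V$-components of the images of $x_0,\ldots,x_g$ give a nowhere zero equivariant map $X(G)-X(L)\to V^{g+1}$. Hence $e^{g+1}$ annihilates $H^*_L(X(G),X(L))$, which gives the isomorphism in (ii).

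The circle $Z$ acts trivially on $X(L)$. So multiplication $Z\times L\to L$ induces an injective ring homomorphism $H^*_L(X(L))\to H^*_L(X(L))[t]$. It sends $e$ to a polynomial whose leading coefficient is a unit of $\kk$. Thus $e$ acts injectively.

By (ii), an element of order $N$ gives one of the form $e^{-r}y$ in $H^*_L(X(G))[e^{-1}]$. Then $e^my$ has order $N$ for large $m$, and (iii) follows from (i).
\end{proof}

Let $V_a\subset\cT_n$ be the closed substack of points with a single vertex, of rank $a$. It is the union of the $\cP_{a,k}$ with $k>0$.

\begin{pro}\label{pro:parity}
If $n$ is even, $\ep$ acts by $(-1)^a$ on $h^*(\cU_a)$ and on $h^*(V_a)$.
\end{pro}
\begin{proof}
The pullback of $\ell$ to $C$ lies in the connected group $\mathrm{Pic}^0(C)$. So $\ep$ acts trivially on $H^*(\cM_{a,k})$ and $\St^*_{a,k}$. It acts trivially on $H^*(\cB_{n-2a})$ by Lemma \ref{lm:BG}. By Lemma \ref{lm:orient} it acts by $s^a$ on each $h^*(\cU_{a,k})$ and $h^*(\cP_{a,k})$. Only finitely many $k$ contribute in each degree, so it acts by $s^a$ on $h^*(\cU_a)$ and $h^*(V_a)$.

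Suppose $s=1$, and take $n=2$. By Proposition \ref{pro:acyclic} and Lemma \ref{lm:BG}, $\ep$ acts trivially on $H^*_{U(2)}(X_2)$. By Lemma \ref{lm:local}, it then acts trivially on $H^*_{U(1)^2}(X_1\times X_1)$. This is impossible, since it permutes the components of $X_1\times X_1$ freely. So $s=-1$.
\end{proof}

\section{Classes of Odd Order}\label{sec:torsion}

\subsection{Rank one subsheaves}\label{sec:rankone}
Let $\omega\in H^2(C)$ be the class of a point $o$, and let $e_h,e_h'$ $(1\leq h\leq g)$ be a symplectic basis of $H^1(C)$. We write a class in $H^{\mathrm{odd}}\otimes H^1(C)$ as $\phi=\sum_h(\phi_he_h+\phi_h'e_h')$. Then
\begin{equation}\label{eqn:pair}
\int_C\phi\psi=-\sum_h(\phi_h\psi_h'+\psi_h\phi_h').
\end{equation}

Let $\cM=\cM_{a,k}$, and let $\cV$ be the universal bundle or its dual. The cohomology of $\cM$ is torsion-free \cite[Section 2]{AB}, so identities in it may be checked over $\bQ$. Let $J=\mathrm{Pic}^l(C)$, and let $\bL$ be the Poincar\'e bundle, trivial over $o$. We have $c_1(\bL^\vee)=\eta-l\omega$. The class $\theta=\sum_h\eta_h\eta_h'$ satisfies $\eta^2=-2\theta\omega$ and $\int_J\theta^g=g!$. On $\cM\times J$ put
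$$N_l=-R\Gamma(C,\bL^\vee\otimes\cV),\qquad\rho_l=\rank N_l.$$

Let $\cQ_l$ be the stack of rank one subsheaves of $\cV$ of degree $l$. It is proper over $\cM$, and is a smooth stack of the expected dimension \cite{L}. If $R\Gamma(C,\bL^\vee\otimes\cV)$ is represented by a map $K^0\to K^1$ of vector bundles, then $\cQ_l$ is the zero scheme of $\cO(-1)\to K^1$ on $\bP(K^0)$. So with $\zeta=c_1(\cO(1))$, the pushforward to $\cM$ is given by
\begin{equation}\label{eqn:push}
v\,\zeta^i\,[\cQ_l]\longmapsto\int_Jv\,c_{\rho_l+1+i}(N_l),\qquad v\in H^*(\cM\times J),\quad i\geq0.
\end{equation}

\subsection{A divisible divisor class}

\begin{pro}\label{pro:divisor}
Let $g\geq2$ and $j\geq3$, and let $W\subset\cL_{j,g}$ be the closed substack of positive subbundles of rank $j-1$. There are classes $\Theta\in H^2(\cM_{j,g})$ and $\delta\in h^2(W/\cM_{j,g})$ with the following properties.
\begin{enumerate}
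\item[(i)] The image of $\delta$ in $H^2(\cM_{j,g})$ is $j^{g-1}\Theta$.
\item[(ii)] The torsion submodule of $\St^2_{j,g}$ is isomorphic to $\kk/j^{g-1}\kk$ and is generated by the image of $\Theta$.
\end{enumerate}
\end{pro}
\begin{proof}
Put $a=j$ and $k=g$ in \eqref{eqn:c}. We have
$$
\sum_i(a_{i+1}-a_{i-1})\geq j+r-1,\qquad\sum_ia_i(a_{i+1}-a_i)\geq a_r+r-1.
$$
So $c\geq(j-a_r)+2(r-1)$, and the strata of $\cL_{j,g}$ with $r\geq2$ have codimension at least $5$. If $r=1$, then $c\geq(k_1-1)j+(j-a_1)$. The stratum $W^\circ$ with $(a_1,k_1)=(j-1,1)$ has codimension $2$, and every other stratum has codimension at least $4$.

The stratum $W^\circ$ is smooth, connected, and open in $W$. By H1, H3 and H4,
\begin{equation}\label{eqn:low}
h^2(\cL_{j,g})=h^2(W)=H^0(W^\circ)=\kk,\qquad h^3(\cL_{j,g})=h^3(W)\subset H^1(W^\circ).
\end{equation}

In Section \ref{sec:rankone}, take $\cV$ to be the dual of the universal bundle and $l=1-g$. Then $\rho_l=g$. Taking annihilators defines a proper map $\cQ_l\to W$ which is an isomorphism over $W^\circ$. Let $\delta$ be the image of $[\cQ_l]$; it generates $h^2(W)$. By \eqref{eqn:push}, its image in $H^2(\cM_{j,g})$ is $\int_Jc_{g+1}(N_l)$.

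Since $l=1-g$, Grothendieck-Riemann-Roch gives
$$\ch(N_l)=-\int_C\ch(\cV)(1+\eta-\theta\omega).$$
Write $c_1(\cV)=x+\phi-g\omega$, and put $y=-\int_C\ch_2(\cV)$ and $\mu=-\int_C\eta\phi$. Modulo classes of degree at least $3$ on $\cM_{j,g}$,
$$\ch_1(N_l)=j\theta+\mu+y,\qquad\ch_2(N_l)=\theta x,\qquad\ch_i(N_l)=0\quad(i\geq3).$$
Modulo the same classes, $c(N_l)=\exp(j\theta+\mu+y-\theta x)$. By \eqref{eqn:pair},
$$\int_J\frac{\theta^{g-1}}{(g-1)!}\,\frac{\mu^2}{2}=-\sum_h\phi_h\phi_h'.$$
Therefore
$$
\int_Jc_{g+1}(N_l)=j^{g-1}\Theta,\qquad\Theta=jy-gx-\sum_h\phi_h\phi_h'.
$$
This proves (i).

By \cite[Section 2]{AB}, a basis of $H^2(\cM_{j,g})$ consists of $x$, $\int_Cc_2(\cV)$, and the products of two distinct components of $\phi$. We may replace $\int_Cc_2(\cV)$ by $y$. So $\Theta$ is primitive. By \eqref{eqn:St} and \eqref{eqn:low}, $\St^2_{j,g}$ contains $H^2(\cM_{j,g})/\kk j^{g-1}\Theta$, and the quotient embeds in the torsion-free module $H^1(W^\circ)$. This proves (ii).
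\end{proof}

\subsection{Construction of the torsion class}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
The integral equivariant cohomology groups are finitely generated in each degree. So it suffices to prove the statements over $\kk$.

Let $n=2j$, $\cP=\cP_{j,g}$ and $\lambda=\lambda_{j,g}=j^2(g-1)+2jg$. Pulling back to $\bar\cP$, multiplying by $[\bar\cP]$ and pushing forward along \eqref{eqn:sat} defines a homomorphism
$$
\Psi:H^2(\cM_{j,g})=h^2(\hat\cC_{j,g})\longrightarrow h^{\lambda+2}(\cT_n).
$$
Put $\xi=\Psi(\Theta)$. The class $\Theta$ can be supported on the apex of $\hat\cC_{j,g}$, which \eqref{eqn:sat} sends to $V_j$. So $\xi$ comes from $h^*(V_j)$, and $\ep\xi=-\xi$ by Proposition \ref{pro:parity}.

On the other hand, by Proposition \ref{pro:divisor}(i), the class $j^{g-1}\Theta\in h^2(\hat\cC_{j,g})$ comes from $h^2(W)$. The map \eqref{eqn:sat} sends the pullback of $W$ to $V_{j-1}$. So $j^{g-1}\xi$ comes from $h^*(V_{j-1})$, and is fixed by $\ep$. Since it lies in both eigenspaces,
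\begin{equation}\label{eqn:killed}
j^{g-1}\xi=0.
\end{equation}

Now restrict to the open substack $\cU_j\subset\cT_n$. By the construction of the sections in Proposition \ref{pro:split}, $\xi$ restricts to the image of $\Theta$ in the direct summand $\St^2_{j,g}$ of $h^{\lambda+2}(\cU_j)$. The torsion submodule of $\St^2_{j,g}$ is in turn a direct summand. So Proposition \ref{pro:divisor}(ii) gives a homomorphism $h^{\lambda+2}(\cT_n)\to\bZ/j^{g-1}$ sending $\xi$ to $1$. Together with \eqref{eqn:killed}, this shows that $\xi$ generates a direct summand $\bZ/j^{g-1}$ of the $(-1)$-eigenspace of $h^{\lambda+2}(\cT_n)$.

The $(-1)$-eigenspace of $H^*(\cB_n)$ is zero by Lemma \ref{lm:BG}. So the coboundary
$$H^{\lambda+1}(\cB_n^{ss})\longrightarrow H^{\lambda+2}(\cB_n,\cB_n^{ss})=h^{\lambda+2}(\cT_n)$$
is an isomorphism on $(-1)$-eigenspaces. The stack $\cP$ lies over the component of $\cB_n$ with sign $(-1)^{j\chi(\Si)+g}=-1$ \cite[Section 7.1]{HL1}. By \eqref{eqn:dictionary}, this proves (i).

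For (ii), apply Lemma \ref{lm:local}(iii) repeatedly to the pair $(U(n+1),U(n)\times U(1))$. The fixed locus in $X_{n+1}^\pm$ contains $X_n^-\times X_1^\mp$ as a union of components, and $X_1^\mp$ is a torus. Part (iii) follows from the same lemma for the other four pairs.
\end{proof}

\section{Absence of Odd Torsion in Low Rank}\label{sec:free}

\subsection{Inclusion matrices}
The following fact is known; see \cite{W} for $u'=u$ and \cite{FHR} in general. We include a short proof.

\begin{lm}\label{lm:inclusion}
Fix integers $s\geq0$, $t$, $u'$, $u$. Consider the matrix indexed by the subsets $I,J\subset\{1,\ldots,s\}$ with $u'\leq|I|\leq u$ and $|J|\leq t$, whose entry is $1$ if $J\subset I$ and $0$ otherwise. Its rank is the same over every field. Hence its cokernel, and that of its transpose, are torsion-free.
\end{lm}
\begin{proof}
The rank $d_K(s,t,u',u)$ over $K$ is the dimension of the space of functions on
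$$Y=\{y\in\{0,1\}^s\mid u'\leq|y|\leq u\}$$
given by multilinear polynomials of degree at most $t$. Here $|y|$ is the number of nonzero coordinates. We use induction on $s$, and may assume $s>0$ and $u'\leq u$.

Write $f=f_0+y_sf_1$, with $f_0$ and $f_1$ independent of $y_s$. The function $f|_Y$ determines the restriction of $f_1$ to $Y'=\{y\in\{0,1\}^{s-1}\mid u'\leq|y|\leq u-1\}$. The kernel of $f|_Y\mapsto f_1|_{Y'}$ contains all the functions $f_0|_Y$. So
$$
d_K(s,t,u',u)\geq d_K(s-1,t,u'-1,u)+d_K(s-1,t-1,u',u-1).
$$
For $K=\bQ$ this is an equality, because if $f_1|_{Y'}=0$ then on $Y$ we have
$$y_sf_1=\frac{u-y_1-\cdots-y_{s-1}}{u-u'+1}\,f_1.$$
By induction $d_K\geq d_\bQ$. The opposite inequality holds for any integer matrix.
\end{proof}

\subsection{Rank 2 bundles on the double cover}\label{sec:ranktwo}

\begin{pro}\label{pro:ranktwo}
The $\kk$-module $\St^*_{2,k}$ is torsion-free for all $k>0$ and $g\geq0$.
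\end{pro}
\begin{proof}
We use the notation of Section \ref{sec:rankone}, with $\cV$ the universal bundle on $\cM=\cM_{2,k}$. Write
$$
c_1(\cV)=x+\phi+k\omega,\qquad\tfrac14c_1(\cV)^2-c_2(\cV)=\beta+\psi+\alpha\omega.
$$
Restriction to the $1$-skeleton of $C$ presents $\cM$, up to homotopy, as a fibration with fiber $\Omega SU(2)$. The cohomology of the base is the free graded commutative algebra $S$ on $x$, $\beta$ and the components of $\phi$ and $\psi$. The cohomology of the fiber is the divided power algebra on $\alpha$ \cite[Section 2]{AB}.

\emph{Step 1: reduction to an ideal.} The stack $\cL_{2,k}$ is the union of the stacks $\cQ_l^\circ$ of line subbundles of degree $l\geq1$, whose codimensions tend to infinity. Each $\cQ_l^\circ$ is a vector bundle stack over $\cM_{1,l}\times\cM_{1,k-l}$. So its cohomology is free, and is generated by $\zeta$, $x$ and the components of $\eta$ and $\phi$. These classes extend to $\cQ_l$, which maps properly to $\cL_{2,k}$ by saturation. As in Proposition \ref{pro:split}, $h^*(\cL_{2,k})$ is therefore free, and is spanned by the pushforwards of monomials in these classes.

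By \eqref{eqn:St}, it suffices to show that $H^*(\cM)/\mathcal I$ is torsion-free, where the ideal $\mathcal I$ is the image of $h^*(\cL_{2,k})$. Treat $\zeta$ as a variable and put
$$E_l=\sum_{m\geq0}c_m(N_l)\zeta^{\rho_l-m}.$$
By \eqref{eqn:push}, $\mathcal I$ is the $S$-span of the coefficients of the $E_l$, $l\geq1$, with respect to the negative powers of $\zeta$ and the monomials in $\eta_h,\eta_h'$. This span is unchanged if we expand instead in $z=\zeta+x/2$ and in the components of $\sigma=\eta+\phi/2$.

\emph{Step 2: computation of $E_l$.} Let $\Phi$ be a primitive of $\log$, and put
$$P=z^2-\beta,\qquad f(z,\beta)=\Phi(z+\sqrt\beta)+\Phi(z-\sqrt\beta).$$
All functions are expanded at $z=\infty$. We have $f_z=\log P$, $f_{zz}=2z/P$, $f_{z\beta}=-1/P$ and $f_\beta(z,0)=1/z$. From the identity $\log E_l=\sum_m\ch_m(N_l)\,\partial_\zeta^m\log\zeta$ and Grothendieck-Riemann-Roch,
\begin{align*}
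\log E_l&=(g-1)\log P-\int_Cf\bigl(z+\sigma+(\tfrac k2-l)\omega,\ \beta+\psi+\alpha\omega\bigr)\\
&=(l+g-1-\tfrac k2)\log P-\alpha f_\beta-\tfrac12f_{\beta\beta}\int_C\psi^2-\frac1P\int_C(z\sigma^2-\sigma\psi).
\end{align*}
Put $\gamma_h=\psi_h\psi_h'$. Exponentiating and using \eqref{eqn:pair}, we get
\begin{equation}\label{eqn:El}
E_l=P^lB\prod_{h=1}^g\Bigl(1-\frac{\sigma_h\psi_h'+\psi_h\sigma_h'}{P}+T_h\sigma_h\sigma_h'\Bigr),\qquad T_h=\frac{2z}P-\frac{\gamma_h}{P^2},
\end{equation}
where $B=P^{g-1-k/2}\exp(-\alpha f_\beta-\frac12f_{\beta\beta}\int_C\psi^2)$ is independent of $l$ and $\sigma$. Write
$$
A=\int_JE_1=PB\prod_hT_h=2^g\sum_{i\geq0}a_iz^{b-1-i},\qquad b=g-k+1,
$$
with $a_i\in H^{2i}(\cM)$. On $\Omega SU(2)$ the series $A$ restricts to $2^gz^{b-1}e^{-\alpha/z}$. By the Leray-Hirsch theorem, the $a_i$ form an $S$-basis of $H^*(\cM)$. Let $\Res$ denote the coefficient of $z^{-1}$. Then
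$$S[z,z^{-1}]\to H^*(\cM),\qquad r\mapsto\Res(Ar)$$
is surjective, with kernel $z^{-b-1}S[z^{-1}]$.

\emph{Step 3: the quotient.} We have
$$
T_h^{-1}=\frac z2+\frac14\Bigl(\frac{\gamma_h}{z^2}-\frac{2\beta}z\Bigr),\qquad
T_h^{-1}\frac{\psi_h}P=\frac{\psi_h}{2z},\qquad
T_h^{-1}\frac{\psi_h'}P=\frac{\psi_h'}{2z}.
$$
Also $E_l=P^{l-1}E_1$ and $P\in S[z]$. So \eqref{eqn:El} shows that $\mathcal I=\Res(A\mathcal N)$, where $\mathcal N$ is the $S[z]$-span of the products $\prod_hr_h$ with
\begin{equation}\label{eqn:four}
r_h\in\Bigl\{1,\ \frac{\psi_h}z,\ \frac{\psi_h'}z,\ \frac{\gamma_h}{z^2}-\frac{2\beta}z\Bigr\}.
\end{equation}
Hence
$$
H^*(\cM)/\mathcal I\cong S[z,z^{-1}]\big/\bigl(\mathcal N+z^{-b-1}S[z^{-1}]\bigr).
$$

The $\kk[\beta,z]$-span of the four elements in \eqref{eqn:four} is already stable under multiplication by $\psi_h$ and $\psi_h'$. So the quotient decomposes according to the monomials in $x,\phi_h,\phi_h'$, and according to which $\psi_h$ and $\psi_h'$ occur without their partners. After renumbering, each summand is the quotient of
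$$\kk[\beta,z,z^{-1},\gamma_1,\ldots,\gamma_s]/(\gamma_1^2,\ldots,\gamma_s^2)$$
by the sum of two submodules. The first is the $\kk[\beta,z]$-span of the products $\prod_{h\in I}(\gamma_hz^{-2}-2\beta z^{-1})$. The second is spanned by the monomials whose exponent of $z$ is less than $-b'$, for some integer $b'$.

Put $y_h=\gamma_h/(2\beta z)$ and $y_J=\prod_{h\in J}y_h$. The elements $\beta^uz^vy_J$ with $|J|\leq u$ form a $\kk$-basis of the ambient module. The first submodule is spanned by the elements
$$\beta^uz^v\prod_{h\in I}(y_h-1),\qquad -v\leq|I|\leq u.$$
The second is spanned by the basis elements with $|J|>v+b'$. For fixed $u$ and $v$, the quotient therefore has generators $y_J$ with $|J|\leq\min(u,v+b')$, and relations
$$\sum_{J\subset I}(-1)^{|I|-|J|}y_J=0,\qquad -v\leq|I|\leq u.$$
Up to signs of rows and columns, the relation matrix is that of Lemma \ref{lm:inclusion}. So the quotient is torsion-free.
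\end{proof}

\subsection{Descent from rank 6}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We first take $n=6$, and use a superscript $\ep$ for invariants. The complex $\cT_6$ is filtered by $\cU_1$, $\cU_2$ and $\cU_3$. By Proposition \ref{pro:parity}, only $\cU_2$ contributes to the invariants, so $h^*(\cT_6)^\ep\cong h^*(\cU_2)$. Proposition \ref{pro:acyclic} and Lemma \ref{lm:BG} then give an exact sequence
$$
0\to H^*(\cB_6)\to H^*_{U(6)}(X_6)^\ep\to h^{*+1}(\cU_2)\to0.
$$
The first term is torsion-free by Lemma \ref{lm:BG}. The last is torsion-free by \eqref{eqn:piece} and Propositions \ref{pro:split} and \ref{pro:ranktwo}. So $H^*_{U(6)}(X_6)^\ep$ is torsion-free.

Apply Lemma \ref{lm:local} to $L=U(5)\times U(1)$. The maps in parts (i) and (ii) commute with $\ep$, so $H^*_L(X_5\times X_1)^\ep$ is torsion-free. But $\ep$ exchanges $X_5\times X_1^+$ and $X_5\times X_1^-$. Hence
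$$
H^*_L(X_5\times X_1)^\ep\cong H^*_{U(5)}(X_5)\otimes H^*_{U(1)}(X_1^+).
$$
The second factor is a nonzero free $\kk$-module, so $H^*_{U(5)}(X_5)$ is torsion-free. By Lemma \ref{lm:local}(iii), the same holds in every smaller rank. As $\kk=\bZ[\frac12]$, the integral cohomology has no odd torsion for $n\leq5$.
\end{proof}

\begin{thebibliography}{HMR}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[B1]{B1} T.~Baird, \emph{The moduli space of flat $SU(2)$-bundles over a nonorientable surface}, arXiv:0806.1975.

\bibitem[B2]{B2} T.~Baird, \emph{Antiperfection of Yang-Mills Morse theory over a nonorientable surface}, arXiv:0902.4581.

\bibitem[B3]{B3} T.~Baird, \emph{GKM sheaves and nonorientable surface group representations}, arXiv:1008.1517.

\bibitem[Ba]{Ba} J.~Barlev, \emph{$D$-modules on spaces of rational maps}, Compos. Math. \textbf{150} (2014).

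\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. \textbf{1578}, Springer, 1994.

\bibitem[FHR]{FHR} K.~Friedl, G.~Heged\H{u}s and L.~R\'onyai, \emph{Gr\"obner bases for complete $\ell$-wide families}, Publ. Math. Debrecen \textbf{70} (2007).

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. \textbf{31} (1981), no.~243.

\bibitem[GH]{GH} S.~Gritschacher and C.~Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191.

\bibitem[HMR]{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem[HL1]{HL1} N.-K. Ho and C.-C.~M. Liu, \emph{Yang-Mills connections on nonorientable surfaces}, arXiv:math/0605587.

\bibitem[HL2]{HL2} N.-K. Ho and C.-C.~M. Liu, \emph{Antiperfect Morse stratification}, arXiv:0808.3974.

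\bibitem[HLR]{HLR} N.-K. Ho, C.-C.~M. Liu and D.~Ramras, \emph{Orientability in Yang-Mills theory over nonorientable surfaces}, arXiv:0810.4882.

\bibitem[L]{L} G.~Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in: Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990.

\bibitem[OT]{OT} C.~Okonek and A.~Teleman, \emph{Gauge theoretical equivariant Gromov-Witten invariants and the full Seiberg-Witten invariants of ruled surfaces}, Comm. Math. Phys. \textbf{227} (2002).

\bibitem[Or]{Or} S.~Orlik, \emph{The cohomology of period domains for reductive groups over finite fields}, arXiv:math/9907100.

\bibitem[Ox]{Ox} W.~M. Oxbury, \emph{Varieties of maximal line subbundles}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000).

\bibitem[R]{R} J.~R{\aa}de, \emph{On the Yang-Mills heat equation in two and three dimensions}, J. Reine Angew. Math. \textbf{431} (1992).

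\bibitem[W]{W} R.~M. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. \textbf{11} (1990).

\bibitem[Z]{Z} D.~Zagier, \emph{On the cohomology of moduli spaces of rank two vector bundles over curves}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995.

\end{thebibliography}

\end{document}
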